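\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\smcc}{\textsc{SMCC}}
\newcommand{\unc}{\textsc{UncMax}}

\title{An Optimal Approximation Ratio for Size-Constrained Non-Monotone Submodular Maximization with Polylogarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a non-negative submodular function under a size constraint $k$ while the ground set undergoes $n$ insertions and deletions. For monotone objectives, the best ratio attainable with polylogarithmically many queries per update is known to be $2$. We show that without monotonicity it is exactly $4$. We give a fully dynamic algorithm with ratio $4+\eps$ and $O_\eps(\log^4 k\log n)$ amortized queries; to our knowledge, earlier constant-ratio algorithms need a number of queries polynomial in $k$. We then prove that ratio $4-\eps$ requires $n^{\Omega(\eps^2)}$ amortized queries, even for directed cut functions, with no constraint, and with the updates known in advance. Deletions are essential to this barrier: under insertions alone, the unconstrained problem admits ratio $2+\eps$ with $O_\eps(1)$ amortized queries.
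\end{abstract}

\textbf{Keywords:} Submodular Maximization, Dynamic Algorithms, Query Lower Bounds

\section{Introduction}
Submodular functions model utilities with diminishing returns, such as the quality of a summary or the revenue of a marketing campaign. Objectives that penalize redundancy are typically not monotone. In this work, we ask how well such an objective can be optimized when the available items keep changing.

\textbf{Submodularity and Problem Definition.}
For $f:2^{\mathcal U}\to\mathbb R_{\ge0}$, write $\delta_T(S)=f(S\cup T)-f(S)$ and $\delta_e(S)=\delta_{\{e\}}(S)$. The function is \emph{submodular} if $\delta_e(S)\ge\delta_e(T)$ whenever $S\subseteq T$ and $e\notin T$. Problem \smcc{} asks for a set of size at most $k$ that maximizes $f$, and problem \unc{} has no size bound.

In the \emph{fully dynamic} setting, a set $V_0=\emptyset$ undergoes $n$ updates, each inserting or deleting one element. Let $V_t$ be the set after update $t$, and let $\opt_t$ be the optimum over subsets of $V_t$. An algorithm has ratio $\alpha$ if, after each update $t$, it outputs a feasible $S\subseteq V_t$ with $\alpha\,\E f(S)\ge\opt_t$. As usual, the function and the updates are fixed independently of the algorithm's random choices, and cost is the amortized number of value queries.

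\textbf{Challenges from Changing Data.}
Solving the problem afresh after every update is too slow on large inputs. Since $k$ may be as large as the ground set, a cost polynomial in $k$ can be just as slow. The natural goal is a cost polylogarithmic in both $n$ and $k$.

\textbf{Prior State-of-the-Art Dynamic Algorithms.}
For monotone $f$, ratio $2+\eps$ is achievable with polylogarithmic cost \cite{Lat,BanA}, and Chen and Peng \cite{CP} proved that $2$ cannot be beaten without polynomial cost. They asked what happens for non-monotone functions. Banihashem et al.~\cite{BanB} gave ratio $8+\eps$ with cost polynomial in $k$. Follow-up work \cite{BanC} reports ratios of about $3.82$ and $3.61$, again with cost polynomial in $k$. Two questions remain.
\emph{Q1: Does dynamic \smcc{} admit a constant ratio with polylogarithmic cost? Q2: If it does, what is the best such ratio?}

\begin{table}[t]
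\centering
\caption{Fully dynamic maximization under a size constraint.}\label{tab}
\begin{tabular}{llll}\toprule
Reference & Objective & Ratio & Amortized queries\\\midrule
\cite{Lat,BanA} & monotone & $2+\eps$ & polylogarithmic\\
\cite{CP}, lower bound & monotone & $2-\eps$ & polynomial in $n$\\
\cite{BanB} & general & $8+\eps$ & polynomial in $k$\\
\cite{BanC} & general & $\approx3.61$ & polynomial in $k$\\\midrule
Theorem \ref{thm:main} & general & $4+\eps$ & $O(\eps^{-16}\log^4(k/\eps)\log n)$\\
Theorem \ref{thm:lb}, lower bound & general & $4-\eps$ & $n^{\Omega(\eps^2)}$, with $k=n/2$\\\bottomrule
\end{tabular}
\end{table}

\textbf{Contributions.}
We answer both questions; see Table \ref{tab}. First, the algorithm \textsc{DynamicCard} has ratio $4+\eps$ and polylogarithmic cost (Theorem \ref{thm:main}). It only queries sets of elements that are currently present.

Second, every ratio below $4$ requires polynomial cost (Theorem \ref{thm:lb}). Hence a polynomial dependence on $k$, as in \cite{BanC}, is unavoidable. The bound holds for \unc{} as well, where a uniformly random subset already has ratio $4$ \cite{FMV}. For fully dynamic \unc{}, therefore, $n^{o(1)}$ queries per update give no better ratio than no queries at all.

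Finally, with insertions only, \unc{} admits the optimal ratio $2+\eps$ at constant amortized cost (Theorem \ref{thm:inc}).

\subsection{Related Work}
\textbf{The Competing Sets of \cite{CK}.}
Our algorithms rest on the main idea of Chen and Kuhnle \cite{CK}, which has roots in \cite{Kuh,FHK}. Several disjoint candidate sets compete for each element. Disjointness limits the harm that the sets do to an optimal solution, and an optimal element lost to a rival is paid for by the rival's gain. With two sets, they obtain a $4$-competitive algorithm for \unc{} and a multi-pass algorithm with ratio $4+\eps$ for \smcc{}. They also interlace $\ell$ sets to reduce the harm to a $1/\ell$ fraction. They do not consider deletions, and under a size constraint their single-pass competitions have ratios above $11$. We reach $4$ by using the outcome of an $\ell$-set competition as the common starting point of a two-set competition.

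\textbf{Streaming Algorithms.}
Alaluf et al.~\cite{Ala} filter a stream through many disjoint threshold sets and then run an offline algorithm on the stored elements. Our upper levels use the same kind of filter. The best single-pass ratio for \smcc{} with polynomially many queries and small memory was recently shown to be $9/4$ \cite[Theorem 1.7]{Str}. Thus the streaming and dynamic thresholds, which both equal $2$ for monotone functions, differ for general ones.

\textbf{Deletion Robustness.}
Drawing elements at random from large pools of similar gain, and setting small pools aside, is due to Kazemi et al.~\cite{KZK}. Levels that are rebuilt at geometrically spaced intervals, and the handling of guesses for the optimum, follow \cite{Lat}. Searching over the prefixes of a random order is borrowed from adaptive sequencing \cite{BRS}.

\textbf{Directed Cuts.}
Alon et al.~\cite{ABG} showed that an acyclic digraph may have no directed cut containing much more than a quarter of its edges. Our lower bound turns such a graph into an update sequence. We prove the version that we need.

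\subsection{Preliminaries}
Submodularity and nonnegativity give $f(A\cup B)\le f(A)+f(B)$. They also give, for any set $A$ and any pairwise disjoint sets $S_1,\dots,S_q$,
\begin{equation}\label{eq:disj}
\sum_{i=1}^q\delta_{S_i}(A)\ \ge\ \delta_{S_1\cup\dots\cup S_q}(A)\ \ge\ -f(A).
\end{equation}
In the algorithms, we assume that $1/\eps$ is an integer and $\eps\le1/100$.

\textbf{Unconstrained Maximization.}
The randomized \textsc{DoubleGreedy} algorithm \cite{BFNS} has ratio $2$ for \unc{} and makes a linear number of queries. Any constant ratio below $2$ needs exponentially many queries \cite{FMV}.

\textbf{Organization.}
Section \ref{sec:inc} treats insertions alone. Section \ref{sec:comp} makes the competition robust to deletions, and Section \ref{sec:main} builds the fully dynamic algorithm from it. Section \ref{sec:lb} proves the lower bound. Proofs not given in the main text appear in the appendices.

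\section{Insertion-Only Algorithm for \unc{} with $2+\eps$ Ratio}\label{sec:inc}
In this section, the updates are insertions $e_1,e_2,\dots$.

\begin{algorithm}[H]
\caption{\textsc{IncrementalUncMax}$(f,\eps)$}\label{alg:inc}
\begin{algorithmic}[1]
\State $\ell\gets1/\eps$; \ $X_1,\dots,X_\ell,S\gets\emptyset$; \ $\Phi_0\gets\ell f(\emptyset)$; \ $s\gets0$
\For{each inserted element $e_t$}
\State add $e_t$ to a set $X_i$ that maximizes $\delta_{e_t}(X_i)$, if this gain is positive
\State $\Phi_t\gets\sum_i f(X_i)$
\If{$\Phi_t>(1+\eps^2)\Phi_s$}
\State $S\gets\textsc{DoubleGreedy}(\{e_u:u\le t,\ \Phi_u>\eps^2\Phi_t\})$; \ $s\gets t$
\EndIf
\State \textbf{output} $S$
\EndFor
\end{algorithmic}
\end{algorithm}

\textbf{Algorithm Overview.}
The competing sets are never output. Their total value $\Phi_t$ only signals when the solution must be recomputed.

\begin{theorem}\label{thm:inc}
Under insertions, Algorithm \ref{alg:inc} has ratio $2+O(\eps)$ for \unc{} and makes $O(\eps^{-2}\log(1/\eps))$ amortized queries.
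\end{theorem}

\textbf{Proof Overview.}
Up to a factor $1-1/\ell$, the optimum grows by no more than $\Phi$ does. Elements that arrived while $\Phi$ was far smaller can be ignored, so each element takes part in few recomputations. The proof is in Appendix \ref{apx:inc}.

\section{A Deletion-Robust Competition}\label{sec:comp}
In this section, we describe the subroutine \textsc{Compete}, which extends given sets $S_1,\dots,S_q$ by elements of a set $U$. Fix a number $\Gamma>0$, which will be a guess of the optimum, and let
\[P=1+\lceil\log_{1+\eps}(2k/\eps)\rceil.\]

A member of a set $S$ is \emph{stale} if it has been deleted at some time since it was added to $S$. Stale members stay in $S$ and count towards $|S|$, but they are left out of queries. Let $S^\circ$ consist of the other members, and put $\gain_e(S)=\delta_e(S^\circ)$.

\begin{algorithm}[H]
\caption{\textsc{Compete}$(U,(S_1,\dots,S_q),c,\theta,D)$}\label{alg:comp}
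\begin{algorithmic}[1]
\Statex A set $S_i$ is \emph{open} if $|S_i|<c$, and \emph{closed} otherwise.
\Statex An element of $U$ is \emph{free} if it lies in no $S_i$ and this call has not deferred it.
\For{$p\gets P-1$ down to $0$}
\State $\tau\gets\theta(1+\eps)^p$
\State throughout, let $C=\{e\text{ free}:\gain_e(S_i)\ge\tau\text{ for some open }S_i\}$
\While{$|C|>D$}
\State draw $e$ uniformly from $C$; choose an open $S_i$ that maximizes $\gain_e(S_i)$
\State $w(e)\gets\gain_e(S_i)$; \ $S_i\gets S_i\cup\{e\}$
\EndWhile
\State \emph{defer} all elements of $C$
\EndFor
\end{algorithmic}
\end{algorithm}

\textbf{Algorithm Overview.}
The sets compete under descending thresholds. An element is only drawn from a pool $C$ of more than $D$ candidates of nearly equal gain, so a few deletions are unlikely to remove much weight. Smaller pools are deferred to a later call.

\begin{lemma}\label{lem:comp}
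Suppose that $\delta_e(\emptyset)\le\Gamma$ for all $e\in U$, and that $\theta\ge\eps\Gamma/(2k)$. Then a call to \textsc{Compete} has the following properties.
\begin{enumerate}
\item Just before an element $s$ is added, every open set $S$ and free element $e$ satisfy $\gain_s(S)\le w(s)$ and $\gain_e(S)\le(1+\eps)w(s)$. Moreover, $w(s)\ge\theta$.
\item On return, $\gain_e(S)<\theta$ for every free $e$ and open $S$.
\item At most $PD$ elements are deferred.
\item Let $A$ be the set of added elements. For $\eta>0$ and any fixed set $Q$ with $|Q|\le\eta D$, we have $\E\,w(A\cap Q)\le2\eta\,\E\,w(A)$.
\item If at most $a$ elements can be added, the call can be implemented with $O(Pq(|U|+1)\log(a+2))$ queries.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{apx:comp}.

For a set $S$ built from $\emptyset$ by such calls, define $\varphi(S)=f(\emptyset)+w(S)$. Each weight was measured against a subset of the earlier members of $S$, and this subset includes all earlier members that are still not stale. Hence, by submodularity,
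\begin{equation}\label{eq:w}
f(S)\le\varphi(S),\qquad f(T)\ge f(\emptyset)+w(T)\quad\text{for all }T\subseteq S^\circ.
\end{equation}
Likewise, if $e\notin S$, then $\delta_e(S)$ is at most every gain that $e$ had on an earlier version of $S$.

\section{Fully Dynamic Algorithm for \smcc{} with $4+\eps$ Ratio}\label{sec:main}
In this section, we describe \textsc{DynamicCard}, which answers Q1.

\textbf{Algorithm Overview.}
The algorithm has levels $j=0,1,2,\dots$, and level $j$ is rebuilt every $2^j$ updates. Each level extends the sets of the level above it. It then \emph{settles} most of its input and passes the remainder down. The difficulty is that a high level must spend part of the budget $k$ without knowing what the lower levels will contain. We resolve this with a middle level $m$, chosen so that $2^m$ is about $k$ divided by a polylogarithmic factor.
\begin{itemize}
\item Above level $m$, $\ell$ sets compete at a guessed threshold. Only elements that all sets reject are settled there.
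\item At level $m$, each of these sets becomes the common \emph{seed} of two competing sets. This level can afford to process all stored elements, so it allocates the remaining budget by descending thresholds.
\item Below level $m$, at most $\eps k$ elements are in play. The two sets continue to compete and ignore the budget.
\end{itemize}

\textbf{Guessing the Optimum.}
We keep one copy of the algorithm for each $\Gamma\in\{2^i:i\in\mathbb Z\}$, created when it is first needed. The copy for $\Gamma$ only receives the updates of elements with
\[\eps\Gamma/k\le\delta_e(\emptyset)\le\Gamma.\]
Each update thus reaches $O(\log(k/\eps))$ copies. The overall output is the best of $\emptyset$ and the current outputs of the copies. From now on, $t$ and $V_t$ refer to the updates received by one copy.

\textbf{Parameters.}
Let $\ell=2/\eps$ and $g=\lceil\eps k\rceil$. An \emph{upper run} is indexed by a size $b$ and a value $v$, where
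\[b\in\{0,g,2g,\dots,\lceil k/g\rceil g\},\qquad v\in\{\eps\Gamma,2\eps\Gamma,\dots,\Gamma\}.\]
It owns $\ell$ sets $S^{b,v}_1,\dots,S^{b,v}_\ell$. Note that $b\le k+g-1\le2k$. A \emph{lower run} is indexed by a triple $(b,v,i)$ with $i\le\ell$, and it owns two sets $X,Y$. Weights are kept separately for each run. Let $R=O(\eps^{-3})$ be the number of lower runs, and set
\[\eta=\frac{\eps}{16R},\qquad D_j=\frac{2^j-1}{\eta},\qquad B=\frac{RP}{\eta}.\]
Let $m$ be the largest integer $j\ge0$ with $(B+1)2^j\le\eps k$, or $m=0$ if there is none. Initially, all sets at all levels are empty.

\begin{algorithm}[t]
\caption{\textsc{DynamicCard}: update $t$ of the copy for $\Gamma$}\label{alg:main}
\begin{algorithmic}[1]
\For{each $j$ such that $2^j$ divides $t$, in decreasing order}
\State $U_j\gets V_t\setminus\bigcup_{i>j}W_i$
\If{$j>m$}
\For{each upper run $(b,v)$}
\State copy its sets and weights from level $j+1$
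\State \textsc{Compete}$(U_j,(S^{b,v}_1,\dots,S^{b,v}_\ell),b,v/\max\{b,1\},D_j)$
\EndFor
\State $W_j\gets\{e\in U_j:e\text{ is free at the end of all these calls}\}$
\Else
\For{each lower run $(b,v,i)$}
\If{$j=m$} copy $S_i^{b,v}$, with weights, from level $m+1$ into both $X$ and $Y$; \ $c\gets k+g-1$
\Else{} copy its sets $X,Y$ and weights from level $j+1$; \ $c\gets\infty$
\EndIf
\State \textsc{Compete}$(U_j,(X,Y),c,\eps\Gamma/k,D_j)$
\EndFor
\State $W_j\gets\{e\in U_j:\text{none of these calls deferred }e\}$
\EndIf
\EndFor
\State for each set $S$ of each run at level $0$, let $S'$ be the $k$ heaviest members of $S^\circ$ (all, if fewer)
\State \textbf{output} the set $S'$ of largest value
\end{algorithmic}
\end{algorithm}

\textbf{Theoretical Guarantees.}
Rescaling $\eps$ in the next theorem gives ratio $4+\eps$.

\begin{theorem}\label{thm:main}
On any sequence of $n\ge2$ updates, \textsc{DynamicCard} makes $O(\eps^{-16}\log^4(k/\eps)\log n)$ amortized queries. After each update, its output is feasible and has value at least $(1-28\eps)\opt/4$, where $\opt$ is the current optimum. This bound holds in expectation, and also with probability at least $1/2$.
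\end{theorem}
Independent repetitions reduce the failure probability to any $p$ at a factor $O(\log(1/p))$ in cost.

\textbf{Overview of Proof.}
Split an optimal solution into the part $O_1$ settled above level $m$ and the rest $O_2$. Some seed $Z$ has value about $f(O_1)/2$ and does almost no harm to $O_2$. The two sets grown from $Z$ both contain it, so $Z$ is counted twice in their analysis. This exactly pays for $f(O_1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
At time $t$, level $j$ was last built at time $t_j=2^j\lfloor t/2^j\rfloor$, and no higher level has changed since. The sets $W_j$ are pairwise disjoint. They cover $V_t$, because $t_0=t$ and $D_0=0$, so that $W_0=U_0$. The first lemma is a counting argument, given in Appendix \ref{apx:main}.

\begin{lemma}\label{lem:size}
Every set of a lower run has size at most $(1+2\eps)k$. The amortized number of queries is as stated in Theorem \ref{thm:main}.
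\end{lemma}

\textbf{Notation.}
Fix a moment with $\opt>0$, and consider the copy with $\opt\le\Gamma<2\opt$. Every present element has $\delta_e(\emptyset)\le\Gamma$. Remove from an optimal solution the elements with $\delta_e(\emptyset)<\eps\Gamma/k$. This leaves a set $O\subseteq V_t$ with $|O|\le k$ and $f(O)\ge\opt-\eps\Gamma$. Put
\[O_1=O\cap\bigcup_{j>m}W_j,\qquad O_2=O\setminus O_1.\]
Both sets are feasible, so both have value at most $\Gamma$. The next two lemmas hold for every outcome of the random choices.

\begin{lemma}\label{lem:seed}
Some set $Z=S_i^{b,v}$ at level $m+1$ satisfies
\[|Z|\le|O_1|+g-1,\qquad2\varphi(Z)\ge f(O_1)-4\eps\Gamma,\qquad f(O_2\cup Z)\ge f(O_2)-\eps\Gamma.\]
\end{lemma}
\begin{proof}
Let $b$ be the least multiple of $g$ with $b\ge|O_1|$, and let $v$ be the least multiple of $\eps\Gamma$ with $v>f(O_1)/2$. The $\ell$ sets of run $(b,v)$ are disjoint and have size at most $b\le|O_1|+g-1$.

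Let $A\in\{O_1,O_2\}$. By \eqref{eq:disj}, applied to the offending sets, fewer than $1/\eps$ indices $i$ have $\delta_{S_i^{b,v}}(A)<-\eps\Gamma$. Since $\ell=2/\eps$, some set $Z$ of the run satisfies $f(A\cup Z)\ge f(A)-\eps\Gamma$ for both choices of $A$. It remains to bound $\varphi(Z)$.

If $b=0$, then $O_1=Z=\emptyset$ and the bound is trivial. If $|Z|=b>0$, every member has weight at least $v/b$, so $\varphi(Z)\ge v>f(O_1)/2$. Otherwise, $Z$ was open at every upper level. Each $o\in O_1$ was free at the end of the call at the level that settled it, and it was not offered again. So Lemma \ref{lem:comp}(2) gives $\delta_o(Z)<v/b$, and
\[\varphi(Z)\ge f(Z)\ge f(O_1\cup Z)-v\ge f(O_1)-\eps\Gamma-\big(f(O_1)/2+\eps\Gamma\big).\qedhere\]
\end{proof}

Let $X,Y$ be the level-$0$ sets of the lower run with seed $Z$. Only free elements are added, so $X\cap Y=Z$. The next lemma adapts the two-set charging argument of \cite{CK} to the levels.

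\begin{lemma}\label{lem:charge}
$\delta_{O_2}(X)+\delta_{O_2}(Y)\le(1+\eps)\big(\varphi(X)+\varphi(Y)-2\varphi(Z)\big)+2\eps\Gamma$.
\end{lemma}
\begin{proof}
Let $X_m$ be the set of elements added to $X$ at level $m$. Each $o\in O_2\setminus X$ belongs either to $Y\setminus Z$ or to neither set. In the latter case, $o\in W_j$ for some $j\le m$, and $o$ was free throughout the run's call at level $j$. Since $X$ can only be closed at level $m$, one of three cases applies.
\begin{enumerate}
\item[(a)] The element $o$ was added to $Y$ while $X$ was open. Then $\delta_o(X)\le w(o)$ by Lemma \ref{lem:comp}(1).
\item[(b)] The element $o$ was free at the end of a call that left $X$ open. Then $\delta_o(X)<\eps\Gamma/k$ by Lemma \ref{lem:comp}(2).
\item[(c)] The set $X$ was closed at level $m$, and $o$ was free whenever an element of $X_m$ was added. Then $\delta_o(X)\le(1+\eps)w(s)$ for every $s\in X_m$, by Lemma \ref{lem:comp}(1).
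\end{enumerate}
If case (c) occurs, then $|X_m|=k+g-1-|Z|\ge k-|O_1|\ge|O_2|$. Hence $|X_m\setminus O_2|\ge|O_2\setminus X_m|$, and the elements in case (c) can be charged to distinct members of $X_m\setminus O_2$. Summing over $o$ and using submodularity,
\[\delta_{O_2}(X)\le w\big((Y\setminus Z)\cap O_2\big)+\eps\Gamma+(1+\eps)\,w\big((X\setminus Z)\setminus O_2\big).\]
Add the same inequality with $X$ and $Y$ exchanged. Each member of $X\setminus Z$ or $Y\setminus Z$ then appears once, with coefficient at most $1+\eps$.
\end{proof}

Apply \eqref{eq:disj} to $A=O_2\cup Z$ and the disjoint sets $X\setminus Z$ and $Y\setminus Z$. This gives $f(O_2\cup Z)\le f(O_2\cup X)+f(O_2\cup Y)$. Together with Lemmas \ref{lem:seed} and \ref{lem:charge} and Inequality \eqref{eq:w},
\begin{align*}
\opt-\eps\Gamma&\le f(O_1)+f(O_2)\\
&\le2\varphi(Z)+f(O_2\cup X)+f(O_2\cup Y)+5\eps\Gamma\\
&\le(2+\eps)\big(\varphi(X)+\varphi(Y)\big)+7\eps\Gamma.
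\end{align*}
Since $\Gamma<2\opt$, we conclude that
\begin{equation}\label{eq:phi}
\max\{\varphi(X),\varphi(Y)\}\ge\frac{1-16\eps}{4+2\eps}\,\opt.
\end{equation}

It remains to account for deletions. The run chosen above depends on the random choices, so we bound the loss over all runs at once. Each upper set seeds exactly one lower run. Hence the total weight of all additions in the current levels is the sum $\Sigma$ of $w(X\cup Y)$ over the lower runs. Let $\Delta$ be the part of $\Sigma$ that comes from stale members.

\begin{lemma}\label{lem:stale}
$\E\Delta\le\eps\,\opt$.
\end{lemma}
\begin{proof}
An element added at level $j$ is stale exactly when it lies in the set $Q_j$ of elements deleted during $(t_j,t]$. This set is fixed by the update sequence, and $|Q_j|\le2^j-1=\eta D_j$. Condition on the higher levels, apply Lemma \ref{lem:comp}(4) to each call, and sum. This gives $\E\Delta\le2\eta\,\E\Sigma$.

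For each set $S$ at level $0$, the trimmed set $S'$ is feasible. So Lemma \ref{lem:size} and \eqref{eq:w} give $w(S^\circ)\le(1+2\eps)w(S')\le2\opt$. There are $2R$ such sets, so $\Sigma\le\Delta+4R\,\opt$. Therefore $\E\Delta\le8\eta R\,\opt/(1-2\eta)\le\eps\,\opt$.
\end{proof}

For $S\in\{X,Y\}$, Lemma \ref{lem:size} and \eqref{eq:w} give
\[f(S')\ge\frac{f(\emptyset)+w(S^\circ)}{1+2\eps}\ge\frac{\varphi(S)-\Delta}{1+2\eps}.\]
By Lemma \ref{lem:stale}, the bound $\Delta\le2\eps\,\opt$ holds in expectation and, by Markov's inequality, with probability at least $1/2$. In both senses, \eqref{eq:phi} shows that the output has value at least
\[\frac1{1+2\eps}\left(\frac{1-16\eps}{4+2\eps}-2\eps\right)\opt\ge\frac{1-28\eps}{4}\,\opt.\qedhere\]
\end{proof}

\section{Lower Bound for Ratios Below $4$}\label{sec:lb}
In this section, we answer Q2. The \emph{directed cut function} of a digraph with nonnegative edge weights maps $S$ to the weight of the edges leaving $S$. It is nonnegative and submodular.

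\begin{theorem}\label{thm:lb}
There is an absolute constant $c>0$ with the following property. For every $\eps\in(0,1)$ and infinitely many $n$, every randomized fully dynamic algorithm with ratio $4-\eps$ for \unc{} makes at least $n^{c\eps^2}$ expected amortized queries on some directed cut function and some sequence of $n$ updates. This holds even if the algorithm knows the sequence in advance and may query any subset of $\mathcal U$. It also holds for \smcc{} with $k=n/2$.
\end{theorem}

\textbf{Overview of Proof.}
Elements arrive in nested blocks, and later blocks are smaller and shorter-lived. Each block sends edges to a small hidden part of the earlier blocks. An optimal solution omits the hidden parts and cuts almost all of the weight. The hidden parts are redrawn for each new block, and there are too few queries to learn them. An algorithm can then only choose what fraction of each block to take. The next lemma, proved in Appendix \ref{apx:lb}, limits such solutions to about a quarter of the weight.

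\begin{lemma}\label{lem:dag}
Let $r\ge2$ be an integer and $L=r^2+r-1$. There are weights $a_{ji}\ge0$, for $1\le i<j\le L$, that sum to $1$, are integer multiples of $1/(r^2\binom r2)$, and satisfy
\[\sum_{i<j}a_{ji}\,x_j(1-x_i)\le\frac14+\frac1r\qquad\text{for all }x\in[0,1]^L.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $r=\lceil70/\eps\rceil$, and take $L$ and $a_{ji}$ from Lemma \ref{lem:dag}. Put $\gamma=1/r$ and $\rho=\gamma/L$. Let $K$ be an integer that is sufficiently large in terms of $\eps$.

\textbf{The updates.}
Take a complete $K$-ary tree with depths $1,\dots,L$. Each of the $K^{j-1}$ nodes at depth $j$ is a \emph{block} of $K^{L-j}$ distinct elements. Traverse the tree depth first. Insert the elements of a block on entering it, and delete them on leaving it. This gives $n=2LK^{L-1}$ updates on $n/2$ elements, so the constraint $k=n/2$ is vacuous. Just after a leaf $\lambda$ is inserted, the present elements are those of the blocks $B_1,\dots,B_L$ on the path to $\lambda$. Call this moment \emph{checkpoint} $\lambda$.

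\textbf{The function.}
For each block $B$ and each element $e$ of a proper ancestor of $B$, let $\xi_{B,e}$ be an independent Bernoulli variable with mean $\rho$. Suppose that $B$ has depth $j$ and that $e$ lies in the ancestor $A$ of depth $i$. If $\xi_{B,e}=1$, add an edge of weight $a_{ji}/(\rho|A||B|)$ from every element of $B$ to $e$. Let $f$ be the directed cut function of this graph. For a set $S$ of elements present at a checkpoint,
\begin{equation}\label{eq:f}
f(S)=\sum_{i<j}a_{ji}\cdot\frac{|S\cap B_j|}{|B_j|}\cdot\frac{1}{\rho|B_i|}\sum_{e\in B_i\setminus S}\xi_{B_j,e}.
\end{equation}
On arbitrary sets, the values of $f$ are integer multiples of $1/(r^2\binom r2K^{2L})$ and are at most $n/\rho$. Hence a query has at most $M=K^{O_\eps(1)}$ possible answers.

\textbf{The optimum.}
At a checkpoint, let $O$ consist of the present elements $e$ such that $\xi_{B_j,e}=0$ for every block $B_j$ of the path that is deeper than the block of $e$. Each present element lies in $O$ with probability at least $1-L\rho=1-\gamma$. For $S=O$, the inner sum in \eqref{eq:f} equals $\sum_{e\in B_i}\xi_{B_j,e}$. This sum has mean $\rho|B_i|$ and is independent of $O\cap B_j$. Therefore
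\begin{equation}\label{eq:opt}
\E f(O)\ge1-\gamma.
\end{equation}

\textbf{Fixed outputs.}
Fix a set $S_\lambda$ of present elements for each checkpoint, and let $F$ be the average of $f(S_\lambda)$ over the checkpoints. By \eqref{eq:f} and Lemma \ref{lem:dag}, $\E F\le1/4+\gamma$.

We may write $F=\sum c_{B,e}\,\xi_{B,e}$. A block $B$ of depth $j$ is present at a $K^{-(j-1)}$ fraction of the checkpoints. So, if the block of $e$ has depth $i<j$,
\[0\le c_{B,e}\le\frac{a_{ji}}{\rho K^{j-1}K^{L-i}}\le\frac1{\rho K^L}.\]
There are $K^{j-1}K^{L-i}$ variables for each pair $(i,j)$. Thus $F\le\sum c_{B,e}\le1/\rho$, and $\sum c_{B,e}^2\le1/(\rho^2K^L)$. Hoeffding's inequality gives
\begin{equation}\label{eq:hoef}
\Pr[F>1/4+2\gamma]\le\exp(-2\gamma^2\rho^2K^L).
\end{equation}

\textbf{Adaptive outputs.}
Let $N=\lfloor\gamma^2\rho^2K^L/\ln M\rfloor$, and now let $F$ be the average value of the algorithm's outputs at the checkpoints. Fix the algorithm's random bits. Its outputs are then determined by the answers to its queries. Executions with at most $N$ queries therefore produce at most $M^N$ different families $(S_\lambda)$. By \eqref{eq:hoef} and a union bound, the probability of making at most $N$ queries and having $F>1/4+2\gamma$ is at most $\exp(-\gamma^2\rho^2K^L)\le\gamma\rho$.

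Suppose that the expected total number of queries is at most $\gamma\rho N$. Then more than $N$ queries are made with probability at most $\gamma\rho$. Since $F\le1/\rho$ always, we obtain $\E F\le1/4+4\gamma$. The approximation guarantee and \eqref{eq:opt} now imply
\[1-\gamma\le(4-\eps)(1/4+4\gamma)\le1-\eps/4+16\gamma,\]
which contradicts $\gamma\le\eps/70$.

Hence, on some function, the expected amortized number of queries exceeds $\gamma\rho N/n=\Omega_\eps(K/\log K)$. For large $K$, this is at least $n^{1/L}=O(K^{1-1/L})$. Finally, $1/L=\Omega(\eps^2)$.
\end{proof}

\section{Conclusion and Future Work}
We have shown that $4$ is the exact threshold for fully dynamic \smcc{} with polylogarithmic, or even subpolynomial, amortized query cost. Our results are theoretical and count queries only. The dependence of \textsc{DynamicCard} on $\eps$ is too large for practical use, and we have not tried to optimize it. Is ratio $4+\eps$ possible with a worst-case polylogarithmic bound, or under a matroid constraint? It also remains to determine the best ratio at each polynomial cost $n^{\beta}$ with $0<\beta<1$.

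\begin{thebibliography}{99}\small
\bibitem{Ala} N. Alaluf, A. Ene, M. Feldman, H. L. Nguyen, A. Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. ICALP 2020.
\bibitem{ABG} N. Alon, B. Bollob\'as, A. Gy\'arf\'as, J. Lehel, A. Scott. Maximum directed cuts in acyclic digraphs. \emph{J. Graph Theory}, 2007.
\bibitem{BRS} E. Balkanski, A. Rubinstein, Y. Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. STOC 2019.
\bibitem{BanA} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic constrained submodular optimization with polylogarithmic update time. ICML 2023.
\bibitem{BanB} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic non-monotone submodular maximization. NeurIPS 2023.
\bibitem{BanC} K. Banihashem et al. Follow-up work on dynamic non-monotone submodular maximization under a cardinality constraint. The attribution and the guarantees ($0.262$ and $0.277$ of the optimum) are quoted from memory; no proof here uses them.
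\bibitem{BFNS} N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.}, 2015.
\bibitem{CP} X. Chen, B. Peng. On the complexity of dynamic submodular maximization. STOC 2022.
\bibitem{CK} Y. Chen, A. Kuhnle. Approximation algorithms for size-constrained non-monotone submodular maximization in deterministic linear time. arXiv:2104.06873.
\bibitem{FMV} U. Feige, V. Mirrokni, J. Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM J. Comput.}, 2011.
\bibitem{FHK} M. Feldman, C. Harshaw, A. Karbasi. How do you want your greedy: simultaneous or repeated? arXiv:2009.13998.
\bibitem{KZK} E. Kazemi, M. Zadimoghaddam, A. Karbasi. Scalable deletion-robust submodular maximization: data summarization with privacy and fairness constraints. ICML 2018.
\bibitem{Kuh} A. Kuhnle. Interlaced greedy algorithm for maximization of submodular functions in nearly linear time. NeurIPS 2019.
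\bibitem{Lat} S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, J. Tarnawski, M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020.
\bibitem{Str} Optimal streaming submodular maximization over matroids and knapsacks. arXiv:2612.11684.
\end{thebibliography}

\appendix
\section{Proofs for Section \ref{sec:inc}}\label{apx:inc}
\begin{proof}[Proof of Theorem \ref{thm:inc}]
The sequence $\Phi_t$ is nondecreasing, and $\Phi_t\le\opt_t/\eps$. We claim that, for all $s\le t$,
\begin{equation}\label{eq:grow}
(1-\eps)\opt_t\le\opt_s+\Phi_t-\Phi_s.
\end{equation}
Let $O$ be optimal at time $t$, and let $X_i$ have its value at time $t$. Start from $(O\cup X_i)\cap V_s$, and add the other elements of $O\cup X_i$ in order of arrival. When $e_u$ is added, the current set contains the version of $X_i$ that $e_u$ met on arrival. So the gain of $e_u$ is at most $\Phi_u-\Phi_{u-1}$. It follows that $f(O\cup X_i)\le\opt_s+\Phi_t-\Phi_s$. By \eqref{eq:disj}, the average of $f(O\cup X_i)$ over $i$ is at least $(1-\eps)f(O)$, which proves \eqref{eq:grow}. Taking $s=0$ also gives $\opt_t\le2\Phi_t$.

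Consider a recomputation at time $s$. The omitted elements, if any, form a prefix $V_u$ with
\[\opt_u\le2\Phi_u\le2\eps^2\Phi_s\le2\eps\,\opt_s.\]
The optimum over the remaining elements is therefore at least $(1-2\eps)\opt_s$, and so $\E f(S)\ge(1-2\eps)\opt_s/2$. This also holds for the initial solution, with $s=0$. Until the next recomputation, $\Phi_t-\Phi_s\le\eps^2\Phi_s\le\eps\,\opt_s$. Then \eqref{eq:grow} gives $(1-\eps)\opt_t\le(1+\eps)\opt_s$, and the ratio follows.

The competition costs $O(1/\eps)$ queries per insertion. Element $e_u$ takes part in a recomputation at time $t$ only if $\Phi_u\le\Phi_t<\Phi_u/\eps^2$. Since $\Phi$ grows by a factor of more than $1+\eps^2$ between recomputations, this happens $O(\eps^{-2}\log(1/\eps))$ times.
\end{proof}

\section{Proofs for Section \ref{sec:comp}}\label{apx:comp}
\begin{proof}[Proof of Lemma \ref{lem:comp}]
Call an iteration of the \textbf{for} loop a \emph{phase}. During a call, gains only decrease, closed sets stay closed, and no element becomes free. Hence $C$ only shrinks within a phase.

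At the end of the phase with threshold $\tau$, every free element has gain below $\tau$ on every open set. This proves Property 2. Moreover, the first threshold is at least $\Gamma$, which bounds all gains. So, throughout the phase with threshold $\tau$, free elements have gain at most $(1+\eps)\tau$ on open sets, and every added element has weight in $[\tau,(1+\eps)\tau]$. With the choice of the receiving set, this proves Property 1. Each phase defers at most $D$ elements, which is Property 3.

For Property 4, condition on the history before a draw. Since $|C|>D$, the drawn element lies in $Q$ with probability at most $\eta$. The draw thus contributes at most $2\eta\tau$ to $w(A\cap Q)$ in expectation, and at least $\tau$ to $w(A)$. Sum over the at most $|U|$ draws.

For Property 5, implement a phase as follows. Scan $U$ in a fresh uniformly random order, and tentatively add each element that belongs to $C$ when it is reached. A skipped element never re-enters $C$, and the order of the unscanned elements is uniform. So each added element is uniform in the current $C$, as required. The scan takes $O(q(|U|+1))$ queries.

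The size of $C$ decreases along the sequence of additions, and it can be computed for any prefix of this sequence with $O(q(|U|+1))$ queries. Binary search therefore finds the first prefix with $|C|\le D$ in $O(\log(a+2))$ steps. Undo the later additions, and defer the pool of that prefix.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{apx:main}
\begin{proof}[Proof of Lemma \ref{lem:size}]
Each level makes at most $R$ calls. By Lemma \ref{lem:comp}(3), level $j$ defers at most $RPD_j\le B2^j$ elements.

At level $m$, each set has size at most $k+g-1\le(1+\eps)k$. If $m\ge1$, every element of $\bigcup_{j<m}U_j$ was deferred at level $m$ or inserted after time $t_m$. There are at most $(B+1)2^m\le\eps k$ such elements. This proves the size bound.

Next, every element of $U_j$ lies in $U_{j+1}\setminus W_{j+1}$ or was inserted during $(t_{j+1},t_j]$. This interval contains at most $2^j$ updates. An element of $U_{j+1}\setminus W_{j+1}$ was deferred or, if $j\ge m$, may belong to one of the $R$ upper sets, each of size at most $2k$. For $j\ge m$, the choice of $m$ gives $k<2(B+1)2^j/\eps$. Hence, for every $j$,
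\[|U_j|=O(RB2^j/\eps).\]

Put $\Lambda=\log(k/\eps)$. The calls at one level involve at most $2R$ sets in total, and each call can add at most $2\ell k$ elements. By Lemma \ref{lem:comp}(5), rebuilding level $j$ costs $O(R^2BP\Lambda2^j/\eps)$ queries. Substituting $R=O(\eps^{-3})$, $P=O(\Lambda/\eps)$ and $B=O(\eps^{-8}\Lambda)$ gives $O(\eps^{-16}\Lambda^32^j)$.

Level $j$ is rebuilt once per $2^j$ updates of the copy, and only $O(\log n)$ levels are ever rebuilt. Choosing the output costs $O(R)$ further queries. Each update reaches $O(\Lambda)$ copies, so the amortized cost is $O(\eps^{-16}\Lambda^4\log n)$.
\end{proof}

\section{Proofs for Section \ref{sec:lb}}\label{apx:lb}
\begin{proof}[Proof of Lemma \ref{lem:dag}]
Choose $s$ uniformly from $\{0,\dots,r^2-1\}$. Independently, choose a uniformly random pair $p<q$ from $\{1,\dots,r\}$. Set $i=s+p$ and $j=s+q$, and let $a_{ji}$ be the probability of the pair $(i,j)$. We have
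\[x_j(1-x_i)=\frac{x_j-x_i}{2}+\frac{x_j(1-x_i)+x_i(1-x_j)}{2}.\]
For fixed $p$ and $q$, the sum of $x_{s+q}-x_{s+p}$ over $s$ telescopes and is at most $q-p<r$. So the first term has expectation at most $1/(2r)$.

For fixed $s$, let $\mu$ be the mean of $x_{s+1},\dots,x_{s+r}$. The expectation of the second term is the average of $x_u(1-x_v)$ over ordered pairs of distinct indices in this window. This average is at most
\[\frac{r^2\mu(1-\mu)}{r(r-1)}\le\frac14+\frac1{4(r-1)}\le\frac14+\frac1{2r}.\]
Adding the two bounds proves the lemma.
\end{proof}
\end{document}
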